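\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Blind}{\textsc{BlindOracle}}
\newcommand{\Relay}{\textsc{Relay}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\Gr}{\mathrm{Gr}}

\title{Sharp Competitive Ratios for Learning-Augmented Online Caching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the caching model of Lykouris and Vassilvitskii (ICML 2018), every request carries a prediction of the next request to the same page. Let $k$ be the cache size and let $\eps$ be the $\ell_1$ prediction error divided by the offline optimum. Wei (2020) bounded the competitive ratio of \Blind{}, the algorithm that trusts all predictions, and Skachkov et al.\ (2026) recently found the best randomized ratio up to a constant factor. We sharpen both results. The ratio of \Blind{} is exactly $\min(1+\eps,\,2+\frac{\eps-1}{k-1})$. The best randomized ratio is $\min(\ln(1+\eps/k),\,H_k)$ up to an \emph{additive} absolute constant, and it is attained by one algorithm that is also optimal under perfect predictions and $H_k$-competitive under arbitrary ones. For $\eps\ge 6$ we also determine the best deterministic ratio up to a factor $1+O(1/k)$.
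\end{abstract}

\maketitle

\section{Introduction}

A learning-augmented online algorithm receives predictions about its future input. It should be nearly optimal when they are right, keep a worst-case guarantee when they are useless, and pass between these extremes as slowly as possible. For \emph{online caching} with a cache of size $k$, the worst case is known exactly: the best competitive ratio is $k$ for deterministic algorithms \cite{ST85} and $H_k=1+\frac12+\dots+\frac1k$ for randomized ones \cite{FKLMSY91,MS91,ACN00}. This paper aims at comparable precision between the extremes.

Lykouris and Vassilvitskii \cite{LV18} proposed attaching to each request a predicted time for the next request to the same page. Let $\eta$ be the $\ell_1$ error of these predictions, let $\OPT$ be the offline optimal cost, and put $\eps=\eta/\OPT$. They obtained the ratio $2+O(\min(\sqrt\eps,\log k))$. Rohatgi \cite{Roh20} obtained $O(1+\min(\frac{\log k}{k}\eps,\log k))$, together with a randomized lower bound of $\Omega(\log\min(\frac{\eps}{k\log k},k))$. Wei \cite{Wei20} then studied \Blind{}, which always evicts the page with the latest prediction. His main theorem bounds its ratio by
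\[ \min\Bigl(1+2\eps,\ 2+\frac{4\eps}{k-1}\Bigr). \]
Skachkov, Ponomaryov, Dorn and Demin \cite{SPDD24} proved the bound $\min(1+\eps,\,3+3\eps/k)$ for the same algorithm. Very recently the same authors \cite{SPDD26} showed that the best randomized ratio is
\begin{equation}\label{eq:sota}
1+\Theta\bigl(\min(\eps,\ 1+\ln(1+\eps/k),\ \ln k)\bigr).
\end{equation}

The constant factor in \eqref{eq:sota} matters, because the whole range of possible ratios is only $[1,H_k]$. A bound of $K\ln(\eps/k)$ improves on ignoring the predictions only for $\eps$ up to about $k^{1+1/K}$.

\subsection{Our Contribution}

We first find the exact ratio of \Blind{}. Throughout, $k\ge2$ and
\[ \beta_k(\eps)=\min\Bigl(1+\eps,\ 2+\frac{\eps-1}{k-1}\Bigr). \]

\begin{theorem}\label{thm:blind}
Under any tie-breaking rule, \Blind{} has competitive ratio $\beta_k(\eps)$. For no $k\ge2$ and $\eps\ge0$ can this value be lowered.
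\end{theorem}

The upper bound $1+\eps$ is from \cite{SPDD24}; the second term and the tightness of the whole curve are new. One short counting argument gives both upper bounds.

Our main result replaces the constant factor in front of the logarithm in \eqref{eq:sota} by $1$.

\begin{theorem}\label{thm:rand}
For every $\gamma\in(0,1/3]$ there is a randomized algorithm, which does not know $\eps$, whose cost is exactly $\OPT$ when $\eta=0$ and whose competitive ratio is
\[ \min\Bigl(H_k,\ \ \ln\Bigl(1+\frac\eps k\Bigr)+9,\ \ \beta_k(\eps)+\gamma\Bigr). \]
\end{theorem}

The following lower bounds hold even for algorithms that know $\eps$.

\begin{theorem}\label{thm:randlower}
Every randomized algorithm has competitive ratio at least $\min(H_k,\ln(1+\eps/k))-4$. For $\eps\ge1$, its ratio is also at least $2-1/\min(\lfloor\sqrt\eps\rfloor,k)$.
\end{theorem}

\begin{theorem}\label{thm:detlower}
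For $\eps\ge6$, every deterministic algorithm has competitive ratio at least
\[ \min\Bigl(k,\ 2+\frac{\eps-6}{k+5}\Bigr). \]
\end{theorem}

Comparing these bounds, and recalling that LRU is $k$-competitive \cite{ST85}, we obtain the following.

\begin{corollary}
Consider the inputs with $\eta\le\eps\cdot\OPT$.
\begin{enumerate}[(a)]
\item For all $k$ and $\eps$, the best randomized ratio is $\min(H_k,\ln(1+\eps/k))+C$ for some $C\in[-4,9]$.
\item If $\eps\to\infty$ and $\eps/k\to0$, the best randomized ratio tends to $2$.
\item For $\eps\ge6$, the better of \Blind{} and LRU is within a factor $\frac{k+5}{k-1}$ of the best deterministic ratio.
\end{enumerate}
\end{corollary}

For instance, at $\eps=k^{1+\alpha}$ with $0\le\alpha\le1$, the best randomized ratio is $\alpha\ln k+O(1)$. As $k\to\infty$, we know this ratio up to a factor $1+o(1)$ except in the windows $\eps=\Theta(1)$ and $\eps=\Theta(k)$, where it is bounded. We do not determine it in those windows, nor do we determine the constant $C$.

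\subsection{Related Work}

Emek, Kutten and Shi \cite{EKS21} study regret in the same prediction model, and other kinds of predictions for caching are considered in \cite{ACEPS20,ABE23}.

Several of our tools come from earlier work. The nested ``slots'' of Section~\ref{sec:relay} are a form of the layer description of optimal caches due to Koutsoupias and Papadimitriou \cite{KP00}. Filling such layers by random priorities is the idea behind \textsc{OnlineMin} \cite{BMN15}. Our analysis of the priorities adapts the sampling lemma of Karger, Klein and Tarjan \cite{KKT95}. Our combiner follows the methods of \cite{EKMW08,SNL14} for having constant regret to one distinguished expert, with switching costs paid as in \cite{BB00}; Daniely and Mansour \cite{DM19} apply this kind of guarantee to paging. Our randomized lower bound refines the constructions of \cite{Roh20,SPDD26}, and our deterministic one refines that of \cite{Wei20}.

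\subsection{Recent Developments}

Chen et al.\ \cite{CZTWD26} gave an algorithm that is optimal under perfect predictions, has worst-case ratio $H_k+O(1)$, and has ratio $O(1+\log(1+\eps))$. The closest work to ours is \cite{SPDD26}, whose algorithm attains \eqref{eq:sota}, is optimal under perfect predictions, and is $H_k$-competitive.

Three ideas that we use appear in \cite{SPDD26}: treating distant, current and overdue predictions by different rules (already in \cite{SPDD24}), counting the errors of size $\Omega(k)$, and tracking the running maximum of the excess over the prefix optimum. Their algorithm works in marking phases and picks one of its three rules at random at each eviction, and both choices lose constant factors. Ours ties one slot to each unit of $\OPT$ and passes it through three stages in order, so that the logarithm is paid only once.

As in \cite{Wei20}, our competitive ratios allow an additive constant depending on $k$, whereas the bounds of \cite{SPDD26} have none. The remark in Section~\ref{sec:upper} shows that our algorithm can also be made to cost at most an arbitrarily small constant more than theirs on every input.

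\section{Preliminaries}

\subsection{Setup and Notation}

The input consists of requests $\sigma_1,\dots,\sigma_n$ and real predictions $h_1,\dots,h_n$, fixed independently of the algorithm's random choices. The pair $(\sigma_t,h_t)$ is revealed at time $t$. Let $y_i$ be the time of the next request to page $\sigma_i$, or $n+1$ if there is none. Then $\eta=\sum_i|h_i-y_i|$.

Caches start empty. An algorithm evicts only when it misses with a full cache, and its cost $\ALG$ is its number of evictions. We identify a page with the index of its latest request, so each request is evicted at most once. Request $i$ is \emph{open} at time $t$ if $i<t<y_i$, and it \emph{closes} at time $y_i$. The open requests at time $t$ correspond to the previously requested pages other than $\sigma_t$.

An algorithm has competitive ratio $f(\eps)$ if $\E\,\ALG\le f(\eps)\OPT+O(1)$ on all inputs, where the $O(1)$ term does not depend on the input. If $\OPT=0$, every algorithm has cost zero, so we assume $\OPT>0$. A lower bound of $\rho$ at $\eps$ means that for each $\rho'<\rho$ there are inputs with $\eta\le\eps\cdot\OPT$ and $\OPT$ arbitrarily large on which $\E\,\ALG\ge\rho'\OPT$.

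Let $o_t$ be the optimal cost of the first $t$ requests, with $o_t=0$ for $t\le0$. It can be computed online, and $o_t-o_{t-1}\in\{0,1\}$. We will often use that
\begin{equation}\label{eq:distinct}
o_t-o_s\ \ge\ |\{\sigma_s,\dots,\sigma_t\}|-k\qquad(1\le s\le t).
\end{equation}
Indeed, an optimal schedule for the first $t$ requests pays at least $o_s$ through time $s$. Afterwards it must bring in all but at most $k$ of these pages, with an eviction for each page beyond the $k$-th.

\subsection{Combining Online Algorithms}

An algorithm \emph{follows} a simulated target if, whenever it must evict, it chooses a page absent from the target's updated cache. Over any interval it then pays at most $k$ more than the target. To see this, count the target's pages that the follower lacks. The count drops when only the follower misses, and it rises, by at most one, only when the target alone misses.

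The combiner of \cite{BB00} loses a factor on every algorithm it combines. We need a version that loses no factor on one of them.

\begin{lemma}\label{lem:combine}
Given online algorithms $\cA_0,\dots,\cA_d$ and $\delta,\kappa\in(0,1]$, there is an online algorithm $\cC$ such that on every input
\begin{enumerate}[(a)]
\item $\E\,\ALG_\cC\le\E\,\ALG_{\cA_0}+\kappa\Pr[\ALG_{\cA_0}>\OPT]$, and
\item $\E\,\ALG_\cC\le\E\,\ALG_{\cA_i}+2\delta\,\E[\ALG_{\cA_0}+\ALG_{\cA_i}]+O(1)$ for $1\le i\le d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Simulate all the algorithms and condition on their runs. Let $\cC$ copy $\cA_0$ through the first time $t_0$ at which the cost of $\cA_0$ exceeds $o_{t_0}+k$. If there is no such time, both claims are clear. Otherwise $\ALG_{\cA_0}>\OPT$, since an offline algorithm can serve $t_0$ requests optimally and then follow $\cA_0$.

Put $\lambda=\delta/(2k)$ and choose $\omega>0$ with $d\omega(k+1/\lambda)\le\kappa$. After time $t_0$, set $w_0=1$ and $w_i=\omega$ for $i\ge1$. At each later step, $\cC$ follows $\cA_i$ with probability $p_i=w_i/W$, where $W=\sum_iw_i$. If $a_i\in\{0,1\}$ is the cost of $\cA_i$ in that step, we then multiply $w_i$, for $i\ge1$, by $1+\lambda g_i$, where
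\[ g_i=a_0-a_i-\delta(a_0+a_i). \]
The weight $w_0$ never changes. Couple consecutive choices so that the target changes with probability equal to the total variation distance between consecutive distributions. This distance is at most $\sum_{i\ge1}p_i\lambda|g_i|\le2\lambda\sum_{i\ge1}p_i(a_0+a_i)$.

Charge $k$ for each change of target, and let $W'$ be the updated total weight. The expected charge for a step is at most
\[ \sum_{i\ge0}p_ia_i+\delta\sum_{i\ge1}p_i(a_0+a_i)=a_0-\sum_{i\ge1}p_ig_i\le a_0-\frac1\lambda\ln\frac{W'}{W}. \]
The first choice of target costs at most $kd\omega$ in expectation. Summing gives
\[ \E\,\ALG_\cC\le\ALG_{\cA_0}+\kappa-\lambda^{-1}\ln W_{\rm final}. \]
Since $W_{\rm final}\ge1$, this proves (a).

For (b), use $W_{\rm final}\ge w_i$ and $\ln(1+x)\ge x-x^2$ for $|x|\le\frac12$. As $\lambda g_i^2\le4\lambda(a_0+a_i)\le\delta(a_0+a_i)$, we get
\[ \lambda^{-1}\ln W_{\rm final}\ge\lambda^{-1}\ln\omega+\sum_{t>t_0}\bigl(a_0-a_i-2\delta(a_0+a_i)\bigr). \]
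Through time $t_0$, algorithm $\cA_0$ pays at most $o_{t_0}+k+1$, while $\cA_i$ pays at least $o_{t_0}$. This proves (b).
\end{proof}

\subsection{From $\ell_1$ Loss to Counting Errors}

For real $\theta$, define
\[ E^+(\theta)=\{i:y_i\le\theta<h_i\},\qquad E^-(\theta)=\{i:h_i\le\theta<y_i\},\qquad e(\theta)=|E^+(\theta)|+|E^-(\theta)|. \]
Request $i$ is counted on an interval of length $|h_i-y_i|$, so $\int e(\theta)\,d\theta=\eta$.

Next, let $\tau=k/12$. Call request $i$ \emph{early} if $y_i<h_i-\tau$ and \emph{late} if $y_i>h_i+\tau$. Let $N^+$ and $N^-$ be the numbers of early and late requests. Then $N=N^++N^-\le12\eta/k$.

\section{A Tight Analysis of \Blind{}}

Let $\cB$ be \Blind{} and let $b_t$ be its cost on the first $t$ requests. Put $R_t=b_t-o_t$ and $M_t=\max_{s\le t}R_s$; all of these vanish for $t\le0$. We show that the errors at a single threshold $\theta$ control the growth of $R$ over a whole window of up to $k-1$ steps.

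\begin{lemma}\label{lem:window}
Let $1\le w\le k-1$ and $1\le T\le n$ be integers, and let $\theta\in[T,T+1)$. Then $R_T\le M_{T-w}+e(\theta)$.
\end{lemma}

\begin{proof}
Write $E^\pm=E^\pm(\theta)$. Call the eviction of request $i$ \emph{regular} if $h_i\le\theta$ and $y_i\le\theta$. If an evicted page returns by time $T$, then either its eviction was regular or the evicted request is in $E^+$.

Suppose there is no regular eviction. Then each miss through time $T$ is either the first request to a page or the return of a member of $E^+$. By \eqref{eq:distinct}, $b_T\le o_T+|E^+|$, and we are done.

Otherwise let $t<T$ be the time of the last regular eviction. The $k-1$ requests that survive this eviction have predictions at most $\theta$, by the definition of $\cB$. Suppose $u$ of them have $y_i>\theta$. Then $u\le|E^-|$, and the pages of the other $k-1-u$ are requested during $(t,T]$. Let $D$ be the number of distinct pages that are requested during $(t,T]$ and are absent from the cache just after time $t$. As no later eviction is regular,
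\begin{equation}\label{eq:misses}
b_T-b_t\le D+|E^+|.
\end{equation}
\begin{enumerate}
\item Suppose $t\le T-w$. Including $\sigma_t$, at least $k-u+D$ distinct pages are requested during $[t,T]$. So $o_T-o_t\ge D-u$ by \eqref{eq:distinct}. With \eqref{eq:misses}, this gives $R_T\le R_t+u+|E^+|\le M_{T-w}+e(\theta)$.
\item Suppose $t>T-w$. Counting the steps in $(t,T]$ gives $T-t\ge(k-1-u)+D$. Hence
\[ b_T-b_{T-w}\le(t-T+w)+D+|E^+|\le w-(k-1)+u+|E^+|\le e(\theta), \]
and so $R_T\le R_{T-w}+e(\theta)$.\qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{prop:blind}
We have $M_n\le\eta$, and
\[ \ALG_\cB\le2\,\OPT+\frac{\eta-\OPT}{k-1}+\frac{k-2}{2}. \]
\end{proposition}

\begin{proof}
For $T-w<s\le T$ we have $R_s\le R_T+o_T-o_{T-w+1}$. Lemma~\ref{lem:window} therefore gives
\[ M_T-M_{T-w}\le e(\theta)+o_T-o_{T-w+1}. \]
Integrate over $\theta\in[T,T+1)$ and sum over $T=1,\dots,n$. The sums telescope to
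\[ \sum_{T=n-w+1}^nM_T\le\eta+(w-1)\OPT. \]
Taking $w=1$ proves the first claim. Since $M_T\ge R_n-(n-T)$, the left side is at least $wR_n-w(w-1)/2$. Taking $w=k-1$ proves the second claim.
\end{proof}

\begin{proposition}\label{prop:tight}
For every $\eps\ge0$, the competitive ratio of $\cB$ is at least $\beta_k(\eps)$.
\end{proposition}

\begin{proof}
We use $k+1$ pages, named $p,q,a_1,\dots,a_{k-1}$ at the start of each phase. A phase of \emph{type} $j\ge1$ starting at time $T$ requests $q,a_1,\dots,a_{k-1},q,a_1,\dots$ cyclically through time $T+j(k-1)$. For the next phase, the old $p$ becomes $q$ and the page requested last becomes $p$. The other pages become $a_1,\dots,a_{k-1}$, least recently requested first. Before the first phase we request $q,a_1,\dots,a_{k-1},p$. Thus $\sigma_{T-1}=p$ for every phase.

Fix a small $\delta>0$. All predictions are exact, except that before a phase of type $j\ge2$ we set $h_{T-1}=T+2(k-1)-\delta$. This prediction has error $(j-2)(k-1)+1+\delta$.

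The optimum pays one per phase, up to an additive constant overall. It can evict $p$ at time $T$, and \eqref{eq:distinct} applied to consecutive starting times shows that it cannot do better.

We claim that $\cB$ starts each phase without $a_{k-1}$ and misses at the times $t=T+i(k-1)$ for $1\le i\le j$. At such a time, the page $\sigma_{t-1}$ is predicted at time $t+k-1$ if $i<j$, and at time $t+k$ if $i=j$. Every other cached page, including $p$, has a strictly smaller prediction. So $\cB$ evicts $\sigma_{t-1}$. This causes the next claimed miss if $i<j$, and it removes the next phase's $a_{k-1}$ if $i=j$. The claim follows by induction, with a bounded exception at the end of the input.

A phase of type $j$ thus costs $\cB$ exactly $j$. As $\delta\to0$, the pairs (error, cost) per phase tend to $(0,1)$ for $j=1$ and to $(1+(j-2)(k-1),\,j)$ for $j\ge2$. The graph of $\beta_k$ is the polygonal line through these points, so mixing two consecutive types approaches any point on it.
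\end{proof}

\section{A Randomized Algorithm with Leading Constant One}\label{sec:relay}

For each $m\ge1$ we define an algorithm $\Relay_m$ with the following guarantee. Throughout this section, $c=\OPT$.

\begin{proposition}\label{prop:relay}
The expected cost of $\Relay_m$ is at most $c\bigl(4+\ln(m+N/c)\bigr)+N/m$.
\end{proposition}

Each increase of $o_t$ creates a \emph{slot}, whose job is to name one earlier request for eviction. At first the slot names a request with a distant prediction, chosen from a random sample. When these run out, the slot waits for $2\tau$ steps, during which we may evict at random. After the wait, on average only $m+N/c$ requests per slot are left to choose from, and the slot chooses by random priority. Only this last stage costs a logarithm.

\subsection{Greedy Assignments}

For $1\le j\le c$, slot $j$ is \emph{born} at the first time $s_j$ with $o_{s_j}=j$. Put $s_0=1$. Given a totally ordered set $S$ of requests and $0\le\ell\le c$, let slots $1,\dots,\ell$ choose in turn. A request $i\in S$ is \emph{available} to slot $j$ if $i<s_j$ and no earlier slot has taken it. Slot $j$ takes the first available request, and it is \emph{empty} if there is none. Let $\Gr(S,\ell)$ be the set of requests taken. Deleting an untaken request from $S$ changes no choice.

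\begin{lemma}\label{lem:greedy}
Let $S'\subseteq S$ carry the induced order.
\begin{enumerate}[(a)]
\item $|\Gr(S,\ell)|=\min_{0\le j\le\ell}\bigl(|S\cap[1,s_j)|+\ell-j\bigr)$. In particular, this size does not depend on the order.
\item If $S'$ is an initial segment of $S$, then $\Gr(S',\ell)=\Gr(S,\ell)\cap S'$.
\item A request available to slot $j$ in $S'$ is available to it in $S$, and $\Gr(S,\ell)\cap S'\subseteq\Gr(S',\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each term in (a) is an upper bound, since slots $1,\dots,j$ choose from $S\cap[1,s_j)$. Equality holds when $j$ is the last empty slot, or when $j=0$ if no slot is empty. Part (b) follows by induction on the slots, since a slot takes a member of $S'$ whenever one is available.

We prove (c) by induction as well. The inclusion for $j-1$ slots gives the claim about availability for slot $j$. Suppose slot $j$ takes $i\in S'$ when choosing from $S$. In $S'$, either an earlier slot has taken $i$, or $i$ is still the first request available to slot $j$. This gives the inclusion for $j$ slots.
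\end{proof}

\subsection{The Algorithm}

Independently for each request $i$, declare $i$ \emph{sampled} with probability $1/m$ and draw a uniform priority $\pi_i\in[0,1]$. At time $t$, the algorithm $\Relay_m$ computes $o_t$ and does the following.
\begin{enumerate}
\item \textbf{First assignment.} Let $F_t$ consist of the sampled open requests with $h_i>t+\tau$, ordered by decreasing prediction with ties broken by index. Set $P_t=\Gr(F_t,o_t)$.
\item \textbf{Aging.} Let $r_j$ be the first time at which some slot $j'\ge j$ is empty in the first assignment, with $r_j=\infty$ if this never happens. A slot $j\le o_t$ is \emph{young} if $t<r_j$, \emph{waiting} if $r_j\le t<r_j+2\tau$, and \emph{old} otherwise. Since $r_j$ is nondecreasing in $j$, the old slots form an initial segment $1,\dots,\ell_t$. Let $z_t$ be the number of waiting slots.
\item \textbf{Second assignment.} Let $O_t$ consist of all open requests, ordered by increasing priority. Set $Q_t=\Gr(O_t,\ell_t)$.
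\item \textbf{Eviction.} If an eviction is needed, evict a cached member of $V_t=P_t\cup Q_t$. If there is none, evict a uniformly random cached page; we call this a \emph{random eviction}.
\end{enumerate}
The sets $P_t$ and $Q_t$ do not depend on the contents of the cache. Write $P=\bigcup_tP_t$ and $Q=\bigcup_tQ_t$.

A slot born by time $t$ cannot take a request $i\ge t$. In the analysis we may therefore replace ``open'' by ``$y_i>t$'' in both assignments. Then, as time passes, each assignment only loses requests and gains slots. Lemma~\ref{lem:greedy}(c) yields two facts.
\begin{enumerate}[(F1)]
\item In either assignment, a taken request stays taken until it leaves $F_t$ (respectively $O_t$), and an empty slot stays empty.
\item If slot $j$ takes $i$ in the first assignment at time $t$ and $h_i\le t+1+\tau$, then $j$ is empty in that assignment from time $t+1$ on.
\end{enumerate}
For (F2), note that every request available to $j$ at time $t$ has prediction at most $h_i$, so none of them is in $F_{t+1}$.

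\subsection{Analysis}

We first show that only waiting slots make random evictions necessary.

\begin{lemma}\label{lem:cover}
At time $t$, at most $k-1+z_t$ open requests lie outside $V_t$.
\end{lemma}

\begin{proof}
Let $j\le\ell_t$ be the last empty slot in the second assignment, or $0$ if there is none. Slots $1,\dots,j$ take all open requests before $s_j$. By \eqref{eq:distinct}, there are at most $k-1+o_t-j$ other open requests, and slots $j+1,\dots,\ell_t$ put $\ell_t-j$ of them into $Q_t$.

By (F1), the last empty slot in the first assignment is $j^*=\ell_t+z_t$, where again $0$ means that there is none. So the $o_t-j^*$ young slots take distinct requests $i\ge s_{j^*}$. These requests are not in $Q_t$, since $Q_t\subseteq[1,s_{\ell_t})$. The number of open requests left is at most
\[ (k-1+o_t-j)-(\ell_t-j)-(o_t-j^*)=k-1+z_t.\qedhere \]
\end{proof}

\begin{lemma}\label{lem:P}
$\E|P|\le c+N^+/m$.
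\end{lemma}

\begin{proof}
For $i\in P$, let $t$ be the last time with $i\in P_t$. If $t=n$ or $h_i\le t+1+\tau$, charge $i$ to the slot that takes it at time $t$. By (F2), each slot is charged at most once. Otherwise (F1) shows that $y_i=t+1$, so $i$ is early. It is also sampled, and the expected number of sampled early requests is $N^+/m$.
\end{proof}

Let $G$ be the set of requests $i$ for which some slot $j$ satisfies $i<s_j$ and $r_j+2\tau<y_i$. Then $Q\subseteq G$, and $G$ does not depend on the priorities.

\begin{lemma}\label{lem:G}
$\E|G|\le mc+N$.
\end{lemma}

\begin{proof}
Suppose $i\in G$ is not late, and let $j$ witness that $i\in G$. Then $i$ is open at time $r_j$, and $h_i\ge y_i-\tau>r_j+\tau$. Also, some slot $j'\ge j$ is empty in the first assignment at time $r_j$.

Now declare $i$ sampled, leaving all other sampling decisions unchanged. Then $i\in F_{r_j}$, and we claim that $i$ is taken at time $r_j$. If it were not, the assignment at that time would be the same as before. Slot $j'$ would then be empty although $i$ is available to it, a contradiction.

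Since the sampling decisions are independent, every request $i$ that is not late satisfies
\[ \Pr[i\in G]\le\Pr[i\in P\mid i\text{ is sampled}]=m\Pr[i\in P]. \]
Hence $\E|G|\le N^-+m\,\E|P|$, and Lemma~\ref{lem:P} finishes the proof.
\end{proof}

The next lemma is the source of the leading constant $1$.

\begin{lemma}\label{lem:Q}
$\E|Q|\le c\bigl(1+\ln(m+N/c)\bigr)$.
\end{lemma}

\begin{proof}
Condition on the sampling. The second assignment then evolves by a fixed sequence of operations. Start with all $n$ requests and no slots. At time $t$, delete the request that closes, if any, and then add the newly old slots one at a time. After time $n$, delete the remaining requests one at a time in a fixed order. By Lemma~\ref{lem:greedy}(c), each $i\in Q$ is taken just before it is deleted.

Apply the same operations to a subset $U$ of the requests. Call $i\in U$ \emph{critical for $U$} if its deletion decreases the number of requests taken. By Lemma~\ref{lem:greedy}(a), this notion does not depend on the priorities. The number taken starts at zero, never rises at a deletion, and rises by at most one when a slot is added. So at most $c$ requests are critical for $U$.

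Let $U$ contain each request independently with probability $u$, and let $f_i(u)$ be the probability that $i$ is critical for $U\cup\{i\}$. The expected number of requests critical for $U$ is $\sum_iuf_i(u)$. Therefore $\sum_if_i(u)\le c/u$.

Now condition on $\pi_i=u$. Apply Lemma~\ref{lem:greedy}(b) to the requests of priority at most $u$, and to those of priority less than $u$. It shows that $i$ is taken just before its deletion exactly when $i$ is critical for $\{i\}\cup\{i':\pi_{i'}<u\}$. This event has probability $f_i(u)$. Since $Q\subseteq G$, the expectation of $|Q|$ given the sampling is at most
\[ \int_0^1\sum_{i\in G}f_i(u)\,du\le\int_0^1\min(|G|,c/u)\,du. \]
The last expression is increasing and concave in $|G|$. By Jensen's inequality and Lemma~\ref{lem:G},
\[ \E|Q|\le\int_0^1\min(mc+N,\,c/u)\,du=c\bigl(1+\ln(m+N/c)\bigr).\qedhere \]
\end{proof}

\begin{lemma}\label{lem:random}
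The expected number of evicted requests outside $P\cup Q$ is at most $2c$.
\end{lemma}

\begin{proof}
Condition on the sampling and the priorities, which fixes all the sets $V_t$.

We first count how many requests enter $V_t$. By (F1), at most one request leaves the second assignment at time $t$, and its size grows by at most $\ell_t-\ell_{t-1}$. So $|Q_t\setminus Q_{t-1}|\le1+\ell_t-\ell_{t-1}$. A request that leaves the first assignment either closes or, by (F2), leaves an empty slot behind. So $|P_t\setminus P_{t-1}|\le1+o_t-o_{t-1}$. At each time $t$, call up to two entries into $V_t$ (that is, members of $V_t\setminus V_{t-1}$) \emph{ordinary} and the rest \emph{extra}. There are at most $2c$ extra entries in total.

The \emph{window} of a random eviction at time $t$ consists of the integer times in $(t,t+2\tau)$ that are at most $n$. It contains fewer than $2\tau=k/6$ steps. Call the eviction \emph{long} if, at every time $t'$ in its window, the evicted request is open and outside $V_{t'}$.

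We claim that there are at most $c$ long evictions. Consider one at time $t$. The $k-1$ requests that survive it are open and outside $V_t$. So are the requests removed by long evictions during $(t-2\tau,t]$. By Lemma~\ref{lem:cover}, there are at most $z_t$ such evictions, including the present one. Process the long evictions in order of time, and match each to an unused slot that is waiting at that time. A slot waiting at time $t$ can only have been used during $(t-2\tau,t)$, so an unused one exists. This proves the claim.

Let $X$ be the total number of random evictions. If a random eviction is not long, then during its window the evicted request closes, makes an ordinary entry, or makes an extra entry. The first two possibilities involve a fixed set of at most $3\cdot k/6$ requests. The victim is uniform among $k$ requests, so it lies in this set with conditional probability at most $1/2$. The third possibility accounts for at most $2c$ evictions. Thus $\E X\le c+\frac12\E X+2c$, and so $\E X\le6c$.

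Finally, an eviction of a request outside $P\cup Q$ is a random eviction. Either it is long, or the request closes during its window, which has conditional probability at most $1/6$. The expected number of such evictions is therefore at most $c+\frac16\E X\le2c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:relay}]
Each request is evicted at most once. So the cost is at most $|P|+|Q|$ plus the number of evicted requests outside $P\cup Q$. Add the bounds of Lemmas~\ref{lem:P}, \ref{lem:Q} and \ref{lem:random}.
\end{proof}

\section{Proofs of Upper Bounds}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:blind}]
Proposition~\ref{prop:blind} gives the upper bound, since $\ALG_\cB-\OPT\le M_n$. Proposition~\ref{prop:tight} shows that it is tight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Let $\cA_0$ copy \Blind{} until the first time $t$ with $b_t>o_t$. From then on, let it follow the $H_k$-competitive algorithm \textsc{Equitable} \cite{ACN00}, simulated from the beginning. Then $\cA_0$ pays at most $k+1$ more than \textsc{Equitable}. If $\eta=0$, then $M_n=0$ by Proposition~\ref{prop:blind}, so $\cA_0$ never switches and pays exactly $\OPT$.

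Apply Lemma~\ref{lem:combine} with $\delta=\gamma/(4H_k)$ and any $\kappa$. As $\cA_1,\dots,\cA_d$ take \Blind{} and the algorithms $\Relay_m$ for all powers of two $1\le m<2k+2$. By part (a), the resulting algorithm $\cC$ is $H_k$-competitive and pays exactly $\OPT$ when $\eta=0$.

Suppose that on a given input some $\cA_i$ has expected cost at most $f\cdot\OPT+O(1)$. Then $\cC$ has expected cost at most $(f+\gamma)\OPT+O(1)$. This follows from part (b) if $f\le H_k$, and from part (a) otherwise. For \Blind{} we obtain the ratio $\beta_k(\eps)+\gamma$.

Now put $\nu=N/\OPT\le12\eps/k$. If $\nu\ge k$, then $H_k\le\ln(1+\nu)+1$. Otherwise one of our values of $m$ satisfies $1+\nu\le m<2(1+\nu)$. By Proposition~\ref{prop:relay}, the ratio of $\Relay_m$ on this input is at most $5+\ln(3(1+\nu))$. In both cases the ratio of $\cC$ is at most
\[ \ln(1+\nu)+5+\ln3+\gamma\ \le\ \ln(1+\eps/k)+\ln12+5+\ln3+\tfrac13\ \le\ \ln(1+\eps/k)+9.\qedhere \]
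\end{proof}

\begin{remark*}
The proof gives the stronger bound $\ln(1+N/\OPT)+7$, which depends only on how many predictions are wrong by more than $k/12$.

One may also take $\cA_0$ to be the algorithm of \cite{SPDD26}. For any chosen $\kappa$, Lemma~\ref{lem:combine}(a) then gives, on every input,
\[ \E\,\ALG_\cC\le\E\,\ALG_{\cA_0}+\kappa\qquad\text{and}\qquad\E\,\ALG_\cC-\OPT\le(1+\kappa)(\E\,\ALG_{\cA_0}-\OPT). \]
So $\cC$ satisfies Theorem~\ref{thm:rand} and also inherits their bound \eqref{eq:sota} with no additive term.
\end{remark*}

\section{Lower Bounds}

Both constructions use $k+1$ pages, so exactly one page is absent from a full cache. An input consists of $L$ phases. Each phase ends with a \emph{closing round}, which requests every page once, and one more closing round precedes the first phase. The final closing round carries the exact predictions $n+1$.

Each phase has a \emph{survivor}, a page that is not requested in the phase before its closing round. In that round, the survivor of the next phase will be requested before the current survivor. The offline algorithm can therefore evict the next survivor when the current one arrives, and pay one per closing round. By \eqref{eq:distinct} this is optimal, so $\OPT=L+1$. Every online algorithm also pays at least one in each closing round.

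\subsection{Randomized Algorithms}

\begin{lemma}\label{lem:rounds}
Let $k\ge m=m_0>m_1>\dots>m_r=1$ be integers, with $r\ge1$. If $\eps\ge m^2+k\sum_{i=1}^{r-1}m_i$, then every randomized algorithm has competitive ratio at least
\[ 1+\sum_{i=1}^r\Bigl(1-\frac{m_i}{m_{i-1}}\Bigr). \]
\end{lemma}

\begin{proof}
A phase starts with $m$ \emph{candidates} and an ordered list of the other pages. It proceeds as follows.
\begin{enumerate}
\item For $i=1,\dots,r$, round $i$ requests the listed pages in order. It then requests $m_{i-1}-m_i$ of the remaining candidates, drawn uniformly without replacement. These cease to be candidates and are appended to the list.
\item The one remaining candidate is the survivor. The closing round requests the last $m$ listed pages in order, then the survivor, then the rest of the list in order.
\end{enumerate}
The first $m$ pages of a closing round are the next phase's candidates. The others, in order, form its list.

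The lengths of the rounds are fixed, and a listed page keeps its position during the phase. So every request can be given an exact prediction determined by the past, except for the requests to the new candidates in a closing round. For those we predict the last step of the next round $1$.

The candidates drawn in round $1$ have total error at most $(m-1)(m-2)/2$. Each round $i\ge2$ has length at most $k$, so it adds at most $k$ to the error of each of $m_{i-1}$ candidates. The closing round adds $m+1$ to the error of the survivor. Since $(m-1)(m-2)/2+m+1\le m^2$ for $m\ge2$, the error per phase is at most $\eps$.

Fix the algorithm's random bits and consider the page absent from its cache at the start of round $i$. If that page is listed, the round causes a miss. If it is a candidate, it is drawn with conditional probability $1-m_i/m_{i-1}$, since the predictions reveal nothing about future draws. Adding the closing round gives the stated expected cost per phase. Averaging over the algorithm's bits, some input in the support attains this bound. Now let $L\to\infty$.
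\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:randlower}]
The second claim is Lemma~\ref{lem:rounds} with $r=1$ and $m=\min(\lfloor\sqrt\eps\rfloor,k)$; it is trivial if $m=1$.

For the first claim, let $m=\min(k,\lfloor\eps/(2k)\rfloor)$. If $m\le1$, the claimed bound is below $1$, so assume $m\ge2$. We let the fraction of candidates drawn shrink from round to round, by setting
\[ m_i=\max\Bigl(1,\Bigl\lfloor\frac{i}{i+2}\,m_{i-1}\Bigr\rfloor\Bigr) \]
until the value $1$ is reached. For $i<r$ we have $m_i\le\frac{2m}{(i+1)(i+2)}$. Hence $m^2+k\sum_{i=1}^{r-1}m_i\le m^2+km\le\eps$, and Lemma~\ref{lem:rounds} applies.

Fix $i$, and write $a=m_{i-1}$, $b=m_i$ and $d=a-b$. Then $b+1>\frac{ia}{i+2}$ and $0\le d-1<\frac{2a}{i+2}$. As $d$ is a positive integer, $d(d-1)/2\le(d-1)^2$. Therefore
\[ H_a-H_b-\frac da=\sum_{v=b+1}^a\frac{a-v}{va}\le\frac{d(d-1)}{2a(b+1)}\le\frac{(d-1)^2}{a(b+1)}\le\frac4{i(i+2)}. \]
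The right sides sum to at most $3$, so the ratio is at least $H_m-3$. If $m=k$, we are done. Otherwise $1+\eps/k<2m+3\le\frac73(m+1)$, and so $H_m\ge\ln(m+1)\ge\ln(1+\eps/k)-1$.
\end{proof}

\subsection{Deterministic Algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:detlower}]
Fix a deterministic algorithm $\cA$ and an integer $2\le j\le k$. A phase starts with a list of all pages in the order of the preceding closing round. The first $j$ are the \emph{candidates}. The phase has three parts.
\begin{enumerate}
\item Request the non-candidates in list order, $j$ times over.
\item Make $j-1$ requests, at steps that we number $1,\dots,j-1$. Each is to the page absent from the cache of $\cA$, with one exception: if the page absent at step $1$ is not a candidate, request any candidate at that step.
\item Choose as the survivor a candidate not requested in part (2), and move it to position $j+1$ of the list. The closing round requests the resulting list at steps $j,\dots,j+k$.
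\end{enumerate}
Consider the page at position $l$ of the list at the start of the phase. Its last request before part (2), and all its requests in part (2), predict step $\min(j-1+l,\ k+2)$. All other predictions are exact.

Algorithm $\cA$ pays at least $j$ per phase. If the page absent at step $1$ is a candidate, then $\cA$ misses $j-1$ times in part (2) and at least once in part (3). Otherwise no candidate was ever absent during part (1), since an absent candidate would have stayed absent. In that case each of the $j$ repetitions in part (1) caused a miss.

We sum the errors according to the step at which the request closes. Step $1$ requests a candidate and contributes at most $2j-2$. A step $2\le s\le j-1$ contributes at most $k+2-s$. In the closing round, moving the survivor displaces the pages by at most $2j$ in total, and capping the predictions at $k+2$ contributes at most $1+2+\dots+(j-2)$. The error per phase is therefore at most
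\[ (4j-2)+\sum_{s=2}^{j-1}(k+2-s)+\frac{(j-1)(j-2)}2=6+(j-2)(k+5). \]

This proves the theorem when $\eps=6+(j-2)(k+5)$, and $j=k$ covers all larger $\eps$. For $\eps$ between the values for $j$ and $j+1$, use parameter $j+1$ for the appropriate fraction of the phases and parameter $j$ afterwards. At the changeover the next survivor still precedes the current one, so $\OPT=L+1$. The cost and the error bound interpolate linearly.
\end{proof}

\end{document}
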